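\documentclass{amsart}
\usepackage{amssymb,tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\CP}{\mathcal P}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CK}{\mathcal K}
\newcommand{\CY}{\mathcal Y}
\newcommand{\tS}{\widetilde S}

\title{Extensions of lattice Veech groups: A short proof of hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dowdall, Durham, Leininger and Sisto proved that the $\pi_1S$--extension of a lattice Veech group becomes hyperbolic once its vertex subgroups are coned off, and they identified the loxodromic elements. We give a short, elementary proof. The cone points in the universal cover of the flat surface form a hyperbolic graph whose edges are labeled by directions, and the labels along a short circuit are close together in the coned-off Teichm\"uller disk. Both facts are read off from a triangulation of a flat geodesic triangle. Dehn's algorithm turns them into a linear isoperimetric inequality.
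\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least $2$. Through the Birman exact sequence, each subgroup $G$ of the mapping class group $\Mod(S)$ determines an extension
\[ 1 \to \pi_1S \to \Gamma \to G \to 1, \]
and one would like to read the coarse geometry of $\Gamma$ off from $G$. The model result, due to Farb--Mosher \cite{FM} and Hamenst\"adt \cite{Ham}, is that $\Gamma$ is word-hyperbolic exactly when $G$ is convex cocompact.

Lattice Veech groups are the basic examples just outside this class. Such a group contains multitwists, and each twisting direction $\alpha$ gives a splitting of $\pi_1S$ with Bass--Serre tree $T_\alpha$. The stabilizers in $\Gamma$ of the vertices of these trees are called \emph{vertex subgroups}, and they contain copies of $\mathbb Z^2$. Dowdall, Durham, Leininger and Sisto \cite{DDLS} showed that they are the only obstruction to hyperbolicity. The purpose of this paper is to give a short proof of that theorem.

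\begin{theorem}\label{T:main}
Let $\Gamma$ be the extension of a lattice Veech group $G<\Mod(S)$, and choose one vertex subgroup $\Upsilon_1,\dots,\Upsilon_k$ from each conjugacy class. There is a hyperbolic graph $\CE$ with an isometric $\Gamma$--action that is equivariantly quasi-isometric to the Cayley graph of $\Gamma$ with the cosets of the $\Upsilon_i$ coned off.

An element of $\Gamma$ is loxodromic on $\CE$ if and only if none of its positive powers is conjugate into some $\Upsilon_i$. An element that is not itself conjugate into any $\Upsilon_i$ is loxodromic, unless it has finite order or inverts an edge of some $T_\alpha$.
\end{theorem}

\begin{remark}
The two exceptions in the last sentence are not listed in \cite[Theorem 1.1]{DDLS}, although the proof there passes to a power and so tacitly excludes them. Elements of either kind have bounded orbits, and the statement is false if the exceptions are omitted. For example, gluing opposite sides of a regular octagon gives a lattice surface \cite{Veech}. The rotation by $\pi/4$ about its center lifts to an element of order $8$ that fixes no direction, and hence lies in no vertex subgroup.
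\end{remark}

Theorem~\ref{T:main} is the main input to the proof that $\Gamma$ is hierarchically hyperbolic \cite{DDLS2}, and we know of two earlier routes to the hyperbolicity it asserts. The original one constructs preferred paths in a collapsed bundle $\hat E$ over the Teichm\"uller disk. It shows that they form slim triangles by first treating ``fans'' and then decomposing a general triangle in two stages. Bongiovanni \cite{Bon} extended this method to finitely generated Veech groups. The second route, due to Dowdall, Durham, Leininger, Russell and Sisto \cite{DDLRS}, applies to all parabolically geometrically finite groups. It proves a version of the Mj--Sardar combination theorem \cite{MjS} for bundles with non-proper fibers, and verifies a flaring condition using the hyperbolicity of the curve graph and the bounded geodesic image theorem.

Our argument treats only lattices, but it needs no preferred paths, flaring or curve graphs. The earlier proofs view the space as lying over the coned-off Teichm\"uller disk, with distorted trees as fibers. We project it the other way, onto the set of cone points. The fibers are then copies of the coned-off disk, and the situation becomes one familiar from relatively hyperbolic groups.

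\subsection{Outline and proofs}
After the background in \S\ref{S:background}, we define in \S\ref{S:setup} a graph $\CF$ of directions, which models the coned-off disk, and the graph $\CE$. The proof of Theorem~\ref{T:main} is in \S\ref{S:hyperbolicity}. It uses a third graph $\CK$, whose vertices are the cone points of the universal cover $\tS$ and whose edges are the geodesics of constant direction between them.

A flat geodesic triangle in $\tS$ has no cone point inside, so it can be triangulated by diagonals. Every diagonal must join different sides, and this has two consequences. First, $\CK$ is hyperbolic. Second, the direction in which a cone point $p$ sees the other cone points is a Lipschitz map from $\CK\setminus\{p\}$ to $\CF$. Up to quasi-isometry, $\CE$ is obtained from $\CK$ by replacing each vertex with a copy of $\CF$, and the Lipschitz property lets Dehn's algorithm for $\CK$ run in the larger graph. We then classify the loxodromics. The final section, \S\ref{S:bundle}, is not needed for Theorem~\ref{T:main}. It checks that the theorem also holds for the particular space $\hat E$ of \cite{DDLS}.

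Several ingredients come from earlier work, though we prove them here. The Gauss--Bonnet argument for flat triangles is that of \cite[Lemma 4.7]{DDLS}, and the plan of detecting loxodromics by projecting to an axis in $T_\alpha$ is from \cite[\S4.9]{DDLS}. The graph $\CF$ is a version of Farb's electric space \cite{Farb}; see \cite{Ng,DPRT} for closely related graphs of directions. The hyperbolicity of $\CK$ is proved in the manner of the $1$--slim triangles of Hensel--Przytycki--Webb \cite{HPW}. Our condition on circuits is modeled on Bowditch's fine graphs \cite{Bow12}, and Proposition~\ref{P:blow-up} is an analogue for graphs of results of Osin \cite{Osin} and Abbott--Hume--Osin \cite[Theorem 4.9]{AHO}. What appears to be new is the use of $\CK$ and its Lipschitz projections.

\section{Definitions and background}\label{S:background}

\subsection{Hyperbolicity}
Graphs are simplicial and connected, with edges of length $1$. Paths in graphs are edge paths, and $|c|$ is the length of $c$. A \emph{circuit} is an embedded cycle. An isometry $\gamma$ is \emph{loxodromic} if $d(v,\gamma^nv)$ grows linearly in $n$. We use three standard facts. The first is due to Masur--Schleimer \cite{MS} and Bowditch \cite[Proposition 3.1]{Bow14}.

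\begin{proposition}[Guessing geodesics]\label{P:guess}
Suppose each pair of vertices $x,y$ of a graph lies in a chosen connected subgraph $L(x,y)$. Suppose there is $h$ such that $L(x,y)$ always lies in the $h$--neighborhood of $L(x,z)\cup L(z,y)$, and has diameter at most $h$ when $d(x,y)\le1$. Then the graph is hyperbolic.
\end{proposition}

\begin{proposition}[{Local geodesics \cite[III.H.1.13]{BH}}]\label{P:local}
In a hyperbolic graph the following holds for all large $N$. If $c$ is a path from $x$ to $y$ whose subpaths of length at most $N$ are all geodesic, then $|c|\le Nd(x,y)$. In particular, if such a path is closed then it is trivial.
\end{proposition}

A \emph{move} on a path replaces a subpath $u$ by a path $u'$ with the same endpoints. Its \emph{size} is $|u|+|u'|$.

\begin{proposition}[{Linear isoperimetric inequality \cite[III.H.2.9]{BH}}]\label{P:isoperimetric}
A graph is hyperbolic if, for some $M$, every closed path $c$ can be made trivial by at most $M|c|$ moves of size at most $M$.
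\end{proposition}

\subsection{Flat geodesics and directions}
A holomorphic quadratic differential $q$ gives $S$ a flat metric, with preferred coordinates that are defined up to $z\mapsto\pm z+c$. A straight segment therefore has a \emph{direction} in $\mathbb P^1=\mathbb P(\mathbb R^2)$. Lift this structure to $\tS$, and let $\Sigma\subset\tS$ be the set of cone points. All cone angles are multiples of $\pi$ and are at least $3\pi$, so $\tS$ is CAT(0). We write $[x,y]$ for the unique geodesic from $x$ to $y$. A path is a geodesic exactly when it is straight away from $\Sigma$ and makes an angle of at least $\pi$ on each side at every cone point it passes through.

A \emph{saddle connection} is a geodesic that meets $\Sigma$ exactly in its two endpoints. A \emph{Euclidean triangle} is a disk in $\tS$ bounded by three saddle connections, with no cone point in its interior. It is isometric to a plane triangle. Its interior embeds in $S$ \cite[Lemma 2.1]{Ng}, so its area is at most $\operatorname{area}(S)$.

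\subsection{Veech groups}
We identify the Teichm\"uller disk $D$ of $q$ with the space of Euclidean norms $|\cdot|_X$ on $\mathbb R^2$ that induce the standard area. This is a hyperbolic plane, with metric $\rho$ and boundary $\mathbb P^1$. For a nonzero vector $w$, the set $\{X : |w|_X<\ell\}$ is an open horoball based at the direction of $w$.

A \emph{Veech group} $G<\Mod(S)$ is a group of orientation-preserving homeomorphisms of $S$ that are affine in preferred coordinates. The derivative $G\to\PSL_2(\mathbb R)$ has finite kernel and discrete image, and $G$ is a \emph{lattice} if the image has finite covolume. The extension $\Gamma$ is the group of all lifts of elements of $G$ to $\tS$. When $G$ is a lattice, $\Gamma$ is finitely generated.

\begin{theorem}[Veech \cite{Veech}; see also \cite{MT}]\label{T:Veech}
If $G$ is a lattice, then the set $\CP\subset\mathbb P^1$ of directions of saddle connections is the set of parabolic fixed points of $G$. For each $\alpha\in\CP$, the saddle connections of direction $\alpha$ on $S$ are finite in number, and they cut $S$ into cylinders foliated by closed geodesics of direction $\alpha$.
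\end{theorem}

\section{Setup and notation}\label{S:setup}

From now on $G$ is a lattice Veech group with extension $\Gamma$.

\subsection{Horoballs}
Given $\ell>0$ and $\alpha\in\CP$, let $B_\alpha$ be the set of $X\in D$ at which some saddle connection of direction $\alpha$ is shorter than $\ell$. These sets form a $G$--invariant family of open horoballs, and changing $\ell$ enlarges or shrinks them all by the same amount. Since $G$ is a lattice, $\CP/G$ is finite, the horoballs are disjoint for small $\ell$, and they cover $D$ for large $\ell$. Fix $\ell>2\sqrt{\operatorname{area}(S)}$ for which they cover $D$.

Let $\CF$ be the graph with vertex set $\CP$ in which distinct $\alpha,\beta$ are adjacent if $B_\alpha\cap B_\beta\neq\emptyset$. It is connected because $D$ is. The following facts are well known.

\begin{lemma}\label{L:F}\leavevmode
\begin{enumerate}
\item The directions of the sides of a Euclidean triangle are pairwise adjacent in $\CF$.
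\item $\CF$ has finitely many $G$--orbits of edges.
\item $\CF$ is hyperbolic.
\item Every $g\in G$ with hyperbolic derivative is loxodromic on $\CF$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At the point $X\in D$ where the triangle is equilateral, the area bound makes all three sides shorter than $\ell$.

(2) We show that for each $r$ the pairs $\alpha\ne\beta$ with $\rho(B_\alpha,B_\beta)\le r$ lie in finitely many orbits. There are finitely many choices of $\alpha$ up to $G$. Place $\alpha$ at $\infty$ in the upper half-plane. The horoballs $B_\beta$ in question have Euclidean diameters bounded below, and they become disjoint when shrunk by a fixed factor. Their base points are thus uniformly separated, and so finite in number modulo the stabilizer of $\alpha$.

(3) Let $L(\alpha,\alpha)=\{\alpha\}$. For $\alpha\neq\beta$, let $L(\alpha,\beta)$ be the connected subgraph spanned by the $\eta$ for which $B_\eta$ meets the line in $D$ from $\alpha$ to $\beta$. If $\alpha$ and $\beta$ are adjacent, this line lies in $B_\alpha\cup B_\beta$, so $L(\alpha,\beta)$ has diameter at most $3$. Ideal triangles in $D$ are uniformly slim, and by the proof of (2) horoballs at bounded distance in $D$ are at bounded distance in $\CF$. Hence Proposition~\ref{P:guess} applies.

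(4) The nearest-point projections of the $B_\alpha$ to the axis of $g$ have uniformly bounded diameter. Indeed, there is a universal bound for horoballs that miss the axis. The others lie in finitely many $\langle g\rangle$--orbits, and by discreteness none is based at an endpoint of the axis. Adjacent horoballs have overlapping projections, so $d_\CF(\alpha,g^n\alpha)$ grows linearly.
\end{proof}

\subsection{Spines and trees}
A \emph{spine} of direction $\alpha\in\CP$ is a component of the union of all saddle connections of direction $\alpha$ in $\tS$. Each $x\in\Sigma$ lies on exactly one spine of direction $\alpha$, denoted $\theta(x,\alpha)$. A path without backtracking in a spine makes angles that are positive multiples of $\pi$, so it is a geodesic. Thus spines are convex.

By Theorem~\ref{T:Veech}, the spines of direction $\alpha$ cut $\tS$ into infinite flat \emph{strips}, which we take to be closed. Collapsing each of these spines, and each line of direction $\alpha$ inside a strip, to a point gives a map $t_\alpha\colon\tS\to T_\alpha$ onto a tree. The vertices of $T_\alpha$ are the spines and its edges are the strips. So the vertex subgroups are the stabilizers in $\Gamma$ of the spines.

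\subsection{The coned-off space}

\begin{definition}[The hyperbolic space]
The graph $\CE$ has a vertex for each spine, of any direction. Two spines are adjacent if they share a cone point and their directions are adjacent in $\CF$.
\end{definition}

The spines through one cone point span a copy of $\CF$, and the copies at the two ends of a saddle connection intersect. Hence $\CE$ is connected. An edge of $\CE$ is specified by a cone point and an edge of $\CF$. Since $\Sigma/\pi_1S$ is finite, Lemma~\ref{L:F}(2) shows that $\CE$ has finitely many $\Gamma$--orbits of edges. The next lemma is a form of the \v Svarc--Milnor lemma; compare \cite[Theorem 5.1]{CC}.

\begin{lemma}\label{L:Cayley}
$\CE$ is equivariantly quasi-isometric to the coned-off Cayley graph.
\end{lemma}

\begin{proof}
The coned-off graph is a Cayley graph for a finite generating set, together with a new vertex for each coset $\gamma\Upsilon_i$, joined to the elements of that coset. Like $\CE$, it has finitely many orbits of edges. Each vertex stabilizer in either graph fixes a vertex of the other, so there are equivariant maps between the vertex sets in both directions. These maps are Lipschitz, since there are finitely many orbits of edges. Their composites move vertices a bounded distance, since there are finitely many orbits of vertices.
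\end{proof}

\section{Hyperbolicity of $\CE$}\label{S:hyperbolicity}

This section proves the following theorem and then classifies the loxodromics.

\begin{theorem}\label{T:hyperbolic}
The graph $\CE$ is hyperbolic.
\end{theorem}

\subsection{The graph of cone points}
Let $\CK$ be the graph with vertex set $\Sigma$ in which two cone points are adjacent if they lie on a common spine. For an edge $xy$ of $\CK$, the geodesic $[x,y]$ lies in that spine and so has constant direction. We call this direction the \emph{label} $\lambda(xy)\in\CP$ of the edge. All the flat geometry needed for Theorem~\ref{T:hyperbolic} is contained in the next statement.

\begin{theorem}\label{T:K}
The graph $\CK$ is hyperbolic, and the labels on a circuit of length $n$ in $\CK$ form a set of diameter at most $4n^2$ in $\CF$.
\end{theorem}

We prove this in \S\ref{S:triangles}, after showing how it implies Theorem~\ref{T:hyperbolic}.

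\subsection{Hyperbolicity}
Given any graphs $\CK$ and $\CF$, and a labeling $\lambda$ of the edges of $\CK$ by vertices of $\CF$, define the \emph{blow-up} $\CY$ as follows. Its vertices are the pairs $(x,\alpha)$ consisting of a vertex of $\CK$ and a vertex of $\CF$. It has
\begin{itemize}
\item a \emph{horizontal} edge from $(x,\alpha)$ to $(x,\beta)$ for each $x$ and each edge $\alpha\beta$ of $\CF$;
\item a \emph{vertical} edge from $(x,\lambda(xy))$ to $(y,\lambda(xy))$ for each edge $xy$ of $\CK$.
\end{itemize}
Collapsing the horizontal edges projects $\CY$ onto $\CK$.

\begin{proposition}\label{P:blow-up}
Suppose that $\CK$ and $\CF$ are hyperbolic, and that the diameter of the set of labels on a circuit in $\CK$ is bounded in terms of the length of the circuit. Then $\CY$ is hyperbolic.
\end{proposition}

\begin{proof}
Choose $N$ so that Proposition~\ref{P:local} holds in both $\CK$ and $\CF$. Let the integer $C$ bound the diameter of the labels on circuits of length at most $2N$. Give horizontal edges weight $1$ and vertical edges weight $W=NC+1$. We show that the total weight of any nontrivial closed path $c$ in $\CY$ can be lowered by a move of bounded size. Then $c$ becomes trivial after at most $W|c|$ such moves, and Proposition~\ref{P:isoperimetric} applies.

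If some horizontal subpath of length at most $N$ is not a geodesic in its copy of $\CF$, replace it by one. Otherwise, by the choice of $N$,
\begin{equation}\label{E:horizontal}
\text{a horizontal subpath from $(x,\alpha)$ to $(x,\beta)$ has length at most $Nd_\CF(\alpha,\beta)$.}
\end{equation}
In particular $c$ is not horizontal, so it projects to a nontrivial closed path in $\CK$. Let $w=e_1\cdots e_m$ be a shortest non-geodesic subpath of this projection, so that $2\le m\le N$. Let $w'$ be a geodesic with the same endpoints, so that $|w'|<m$.

Every proper subpath of $w$ is a geodesic. If $w$ is closed, it therefore consists of one edge traversed twice, and $w'$ is trivial. If $w$ is not closed, then it is embedded. Moreover $w'$ avoids its interior vertices, since a path with the same endpoints that visits one of them has length at least $m$. So $w\cup w'$ is a circuit of length less than $2N$. In both cases, the labels on $w\cup w'$ are within $C$ of one another.

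Let $u$ be the subpath of $c$ that starts with the vertical edge over $e_1$ and ends with the vertical edge over $e_m$. By \eqref{E:horizontal}, each of its horizontal stretches has length at most $NC$, so $|u|\le N+N^2C$. Let $u'$ be a path with the same endpoints that crosses the vertical edges over $w'$, and follows horizontal geodesics before, between and after them. It has at most $m-1$ vertical edges and at most $mC\le NC$ horizontal edges. Its weight is therefore less than $mW$, while that of $u$ is at least $mW$. Replacing $u$ by $u'$ is the required move.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hyperbolic}]
By Lemma~\ref{L:F}(3) and Theorem~\ref{T:K}, the blow-up $\CY$ of our graphs $\CK$ and $\CF$ is hyperbolic. The map $(x,\alpha)\mapsto\theta(x,\alpha)$ collapses the vertical edges and sends the horizontal edges onto the edges of $\CE$. Two distinct vertices with the same image are joined by a vertical edge. Hence the map is onto and $d_\CE\le d_\CY\le2d_\CE+1$, so it is a quasi-isometry.
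\end{proof}

\subsection{Decomposing triangles}\label{S:triangles}
Let $x,y,z\in\Sigma$. Geodesics in $\tS$ intersect in connected sets and branch only at cone points. So if some point lies on all of $[x,y]$, $[y,z]$ and $[z,x]$, then each of these lies in the union of the other two. If not, we delete at each of $x,y,z$ the segment (possibly trivial) shared by the two geodesics there, keeping its far endpoint. What remains is a simple closed curve. It bounds a disk $\Delta=\Delta(x,y,z)$ with three geodesic \emph{sides} and three \emph{corners} in $\Sigma$. A \emph{diagonal} is a saddle connection whose interior lies in the interior of $\Delta$.

\begin{lemma}\label{L:triangulate}
The disk $\Delta$ can be cut into Euclidean triangles along diagonals. No diagonal has both endpoints on one side of $\Delta$.
\end{lemma}

\begin{proof}
Write $\angle p$ for the angle of $\Delta$ at $p$. The Gauss--Bonnet formula reads
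\[ \sum_{p\in\operatorname{int}\Delta}(2\pi-\angle p)+\sum_{p\in\partial\Delta}(\pi-\angle p)=2\pi. \]
The three corners together contribute less than $3\pi$, the other boundary points contribute at most $0$, and an interior cone point would contribute at most $-\pi$. So there are no interior cone points.

We can now triangulate $\Delta$ as one does a plane polygon, with the cone points on $\partial\Delta$ as vertices. Take a vertex $b$ of angle less than $\pi$, with neighbors $a$ and $c$, and sweep out the angle at $b$ by segments parallel to the side $ac$ of the plane triangle $abc$. If the sweep meets a vertex other than $a,b,c$, then a first such vertex is joined to $b$ by a diagonal. If not, then either $[a,c]$ is a diagonal or the polygon is a Euclidean triangle. Cut along the diagonal and induct on the number of vertices.

The last assertion holds because geodesics are unique.
\end{proof}

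For distinct $p,x\in\Sigma$, let $\pi_p(x)\in\CP$ be the direction of the first saddle connection of $[p,x]$.

\begin{lemma}\label{L:Lipschitz}
If $x,y\ne p$ are adjacent in $\CK$, then $d_\CF(\pi_p(x),\pi_p(y))\le4$.
\end{lemma}

\begin{proof}
Let $\alpha=\lambda(xy)$. If $p\in[x,y]$, or if $[p,x]$ and $[p,y]$ share a nontrivial segment, then $\pi_p(x)=\pi_p(y)$. Otherwise $p$ is a corner of $\Delta(p,x,y)$. Triangulate this disk, and let $\tau_0,\dots,\tau_m$ be the edges at $p$ in order, as in Figure~\ref{F:corner}. The first and last have directions $\pi_p(x)$ and $\pi_p(y)$. By Lemma~\ref{L:F}(1), consecutive edges have adjacent directions, so we may assume $m\ge3$.

The diagonals $\tau_1,\dots,\tau_{m-1}$ all end on the side opposite $p$, which lies in $[x,y]$. The triangle between two consecutive diagonals therefore has its third side in $[x,y]$, and that side has direction $\alpha$. Thus $\alpha$ is adjacent in $\CF$ to the directions of both $\tau_1$ and $\tau_{m-1}$. This gives a path of length $4$ from $\pi_p(x)$ to $\pi_p(y)$.
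\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1]
\draw[thick] (0,3)--(-1.3,1.2)--(-4.5,0)--(4.5,0)--(1.4,1.3)--cycle;
\draw (0,3)--(-1.3,0) (0,3)--(0.1,0) (0,3)--(1.4,0);
\draw (-1.3,1.2)--(-1.3,0) (1.4,1.3)--(1.4,0);
\foreach \P in {(0,3),(-1.3,1.2),(-4.5,0),(4.5,0),(1.4,1.3),(-1.3,0),(0.1,0),(1.4,0)}
  \fill \P circle (.05);
\node[above] at (0,3) {$p$};
\node[left] at (-4.5,0) {$x$};
\node[right] at (4.5,0) {$y$};
\node at (-1,2.1) {$\tau_0$};
\node at (-0.72,0.7) {$\tau_1$};
\node at (0.32,0.7) {$\tau_2$};
\node at (0.92,0.45) {$\tau_3$};
\node at (1.05,2.2) {$\tau_4$};
\node[below] at (0,-0.05) {direction $\alpha$};
\end{tikzpicture}
\caption{The edges of the triangulation at the corner $p$.}
\label{F:corner}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{T:K}]
Let $L(x,y)$ be the subgraph of $\CK$ spanned by the cone points on $[x,y]$. It is connected, and it has diameter at most $1$ when $x$ and $y$ are equal or adjacent. Let $z\in\Sigma$, and let $p$ be a cone point of $[x,y]$ that is not on $[x,z]\cup[z,y]$. Then $p$ is interior to a side of $\Delta(x,y,z)$, so the angle of the disk at $p$ is at least $\pi$. The angles of a Euclidean triangle are less than $\pi$, so some diagonal ends at $p$. Its other endpoint is a cone point of $[x,z]\cup[z,y]$ adjacent to $p$ in $\CK$. By Proposition~\ref{P:guess}, $\CK$ is hyperbolic.

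Next let $xp$ and $py$ be consecutive edges of a circuit of length $n$. Their labels are $\pi_p(x)$ and $\pi_p(y)$, and the rest of the circuit is a path of length $n-2$ from $x$ to $y$ that avoids $p$. By Lemma~\ref{L:Lipschitz} the two labels are within $4n$ of each other. So any two labels on the circuit are within $4n^2$.
\end{proof}

\subsection{Loxodromic elements}

\begin{proposition}\label{P:loxodromic}
If no positive power of $\gamma\in\Gamma$ fixes a spine, then $\gamma$ is loxodromic on $\CE$.
\end{proposition}

\begin{proof}
Sending a spine to its direction is an equivariant $1$--Lipschitz map $\CE\to\CF$. So if the derivative of $\gamma$ is hyperbolic, we are done by Lemma~\ref{L:F}(4). Otherwise we pass to a power whose derivative is parabolic or trivial. Then $\gamma$ fixes some $\alpha\in\CP$, which we take to be the horizontal direction.

Since $\gamma^2$ fixes no vertex of $T_\alpha$, the element $\gamma$ translates along an axis in $T_\alpha$. Number its vertices $v_i$ consecutively, so that $\gamma v_i=v_{i+s}$ with $s\geq1$, and let $\Omega_i$ be the strip between $v_{i-1}$ and $v_i$. For $x\in\Sigma$, put $r(x)=i$ if $v_i$ is the vertex of the axis nearest to $t_\alpha(x)$. Then $r(\gamma x)=r(x)+s$.

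\begin{claim}\label{C:bounded}
There is $M>0$ such that $|r(x)-r(y)|\le M$ whenever $x,y\in\Sigma$ lie on a common spine.
\end{claim}

Granting this, let $v$ be a spine through $x\in\Sigma$. Consecutive spines on a path in $\CE$ from $v$ to $\gamma^nv$ share cone points, so
\[ ns=r(\gamma^nx)-r(x)\le M\big(d_\CE(v,\gamma^nv)+1\big), \]
and $\gamma$ is loxodromic.
\end{proof}

\begin{proof}[Proof of Claim~\ref{C:bounded}]
Suppose $x,y$ lie on a common spine and $r(x)<r(y)$. Then $[x,y]$ has constant direction and is not horizontal. The fibers of $t_\alpha$ are convex and horizontal, so $t_\alpha$ is injective on $[x,y]$. Hence $[x,y]$ crosses the strips $\Omega_{r(x)+1},\dots,\Omega_{r(y)}$ in order, passing from each to the next through a point of $J_i=\Omega_i\cap\Omega_{i+1}$.

Assume the claim fails. Translating by powers of $\gamma$, we find for every $n$ a segment of constant direction that passes through $J_{-n},\dots,J_n$. In particular each $J_i$ is nonempty. It is a connected union of cone points and saddle connections. It has no cone point in its interior, since the two strips would give such a point total angle $2\pi$. So $J_i$ is a single cone point or a single saddle connection.

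Use preferred coordinates to lay the strips out in the plane as horizontal bands, with $\Omega_{i+1}$ directly above $\Omega_i$ and the two copies of $J_i$ matching. On every band $\gamma$ is affine, with the same linear part $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. These maps agree along the $J_i$, so they form a single affine map $A$ of the plane. It satisfies $AJ_i=J_{i+s}$, and it preserves horizontal lengths and the order from left to right. Thus the $J_i$ have bounded length, and their heights are unbounded.

Let $\Lambda$ be the set of lines in the plane that meet every $J_i$. For $n\geq 1$, the lines meeting $J_{-n},\dots,J_n$ form a nonempty compact set, so $\Lambda$ is nonempty and compact. Any two lines of $\Lambda$ are parallel, because their horizontal separation is an affine function of height that is bounded at the heights of the $J_i$. Since $A\Lambda=\Lambda$, the leftmost line $l\in\Lambda$ is $A$--invariant.

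The distance from $l\cap J_i$ to the left end of $J_i$ is periodic in $i$. It must vanish for some $i$, or else we could move $l$ further left. So $l$ passes through a cone point $p\in J_i$, and also through $\gamma p\in J_{i+s}$. The part of $l$ between them lifts to a concatenation of saddle connections in $\tS$ from $p$ to $\gamma p$, all in the direction $\beta$ of $l$. As $Al=l$, we have $\gamma\beta=\beta$. Therefore
\[ \gamma\,\theta(p,\beta)=\theta(\gamma p,\beta)=\theta(p,\beta), \]
contrary to the hypothesis on $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The first paragraph of the theorem is Theorem~\ref{T:hyperbolic} together with Lemma~\ref{L:Cayley}. An element is conjugate into some $\Upsilon_i$ exactly when it fixes a spine, and if one of its positive powers does so then it has bounded orbits. With Proposition~\ref{P:loxodromic}, this gives the characterization of loxodromics.

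For the last sentence, let $\gamma$ have infinite order, and suppose that $\gamma^n$ fixes a spine $v$ of direction $\alpha$, where $n\geq1$. We claim that $\gamma\alpha=\alpha$. If the derivative of $\gamma$ has infinite order, then it has the same fixed points in $\mathbb P^1$ as its powers. Otherwise some power of $\gamma^n$ is a nontrivial deck transformation. It preserves the convex sets $v$ and $\gamma v$, so it has an axis in each. Two axes coincide or bound a flat strip, so $v$ and $\gamma v$ have the same direction. This proves the claim. Now $\gamma$ acts on the tree $T_\alpha$ with a finite orbit, so it fixes a vertex or inverts an edge.
\end{proof}

\section{Relationship with the bundle $\hat E$}\label{S:bundle}

We finish by comparing $\CE$ with the space of \cite[Definition 3.1]{DDLS}, which is built as follows. Choose a $G$--invariant family of open horoballs $H_\alpha$, $\alpha\in\CP$, at pairwise distance at least $1$, and let $\bar D\subset D$ be the complement of their union. Give $\bar E=\bar D\times\tS$ the length metric whose line element at $(X,x)$ is the orthogonal sum of $\rho$ and the flat metric $|\cdot|_X$. The group $\Gamma$ acts on $\bar E$ properly and cocompactly. The space $\hat E$ is obtained by collapsing each $\partial H_\alpha\times\tS$ onto $T_\alpha$ by means of $t_\alpha$. A \emph{chain} is a finite sequence of paths in $\bar E$ whose images in $\hat E$ concatenate, and distance in $\hat E$ is the infimum of the total lengths of chains.

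\begin{proposition}
Viewing each spine as a vertex of a tree $T_\alpha\subset\hat E$ gives an equivariant quasi-isometry from the vertex set of $\CE$ to $\hat E$. Hence the conclusions of Theorem~\ref{T:main} also hold for the length space $\hat E$.
\end{proposition}

\begin{proof}
The map is equivariant, so by cocompactness it is Lipschitz and coarsely onto. For the reverse inequality, fix a spine $v_0$ and a compact set $Z$ with $\Gamma Z=\bar E$. For $z\in\bar E$, choose $\gamma$ with $z\in\gamma Z$ and put $\psi(z)=\gamma v_0$. By properness, $\psi\colon\bar E\to\CE$ is coarsely Lipschitz.

Let $z=(X,x)$ with $X\in\partial H_\alpha$. Then $\psi(z)$ is uniformly close in $\CE$ to both spines bounding any strip of direction $\alpha$ that contains $x$, since only finitely many such strips occur for $z\in Z$. Give each edge of $T_\alpha$ the width of its strip over $\partial H_\alpha$. These widths are constant along the horocycle and uniformly bounded below. It follows that for any two points $(X,x)$ and $(X',x')$ over $\partial H_\alpha$,
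\begin{equation}\label{E:tree}
d_\CE\big(\psi(X,x),\psi(X',x')\big)\le C\,d_{T_\alpha}\big(t_\alpha(x),t_\alpha(x')\big)+C,
\end{equation}
with a uniform constant $C$.

Now consider a chain of total length less than $1$. If it has discontinuities in $\bar E$, they all lie over a single horocycle $\partial H_\alpha$, and the chain stays over the $1$--neighborhood of that horocycle. There the map $(X,x)\mapsto t_\alpha(x)$ increases lengths of paths by at most a uniform factor, and it does not change across a discontinuity. By \eqref{E:tree} and the coarse Lipschitz property, $\psi$ sends the two ends of the chain a uniformly bounded distance apart.

Cutting an arbitrary chain into such pieces bounds $d_\CE(\psi(z),\psi(z'))$ linearly in terms of the distance between the images of $z$ and $z'$ in $\hat E$. Finally, $\psi(z)$ is uniformly close to the spine $v$ whenever $z$ maps to $v\in\hat E$. This gives the required inequality.
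\end{proof}

\end{document}
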